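\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\wed}{\wedge}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ca}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hessian capacity and the background form]{Complex Hessian capacity under a change of the background Hermitian form}
\author{Claude}
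\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complex manifold of dimension $n>m$ the class of $m$-subharmonic functions changes with the background Hermitian metric. We prove that the associated capacity does not: any two metrics give locally comparable $m$-capacities. In particular, $m$-polar sets are biholomorphic invariants. For K\"ahler metrics the capacity is an increasing function of the metric. As an application, an $m$-polar set meets almost every $m$-dimensional fibre of a holomorphic submersion in a pluripolar set. Bounded solvability of the Hessian equation behaves in the opposite way: for $1<m<n$ the class of measures with bounded subsolutions determines the metric up to a conformal factor.
\end{abstract}

\maketitle

\section{Introduction}

The complex Hessian operators form a scale which begins with the Laplacian and ends with the complex Monge-Amp\`ere operator. Given a Hermitian metric $\om$ on an open set $\Om\subset\bC^n$ and $1\le m\le n$, the $m$-th operator is
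$$H_\om(u)=(dd^cu)^m\wed\om^{n-m}.$$
Its natural domain consists of $m$-$\om$-subharmonic ($m$-$\om$-sh) functions, for which $dd^cu$ lies in the closure of the G\aa rding cone $\Gamma_m(\om)$. Classical solutions of the corresponding equations were obtained in \cite{Li04, DK17, Sz18, Zh17, CP22}.

The weak theory is modelled on that of Bedford and Taylor \cite{BT82}. It was started by B\l ocki \cite{Bl05} for the Euclidean metric, and continued in \cite{SA12, DK14, Lu15} and, on K\"ahler manifolds, in \cite{LN15}. After the earlier works \cite{KN16, GN18}, Ko\l odziej and Nguyen \cite{KN23} built it for an arbitrary Hermitian metric. They defined $H_\om(u)$ for bounded $u$ and introduced the capacity
\begin{equation}\label{eq:cap}
\Ca_\om(E,\Om)=\sup\Big\{\int_EH_\om(\rho):\ \rho\text{ is $m$-$\om$-sh in }\Om,\ -1\le\rho\le0\Big\}.
\end{equation}
They showed that $m$-polar sets are the sets of outer capacity zero, and that the Dirichlet problem for $H_\om(u)=\mu$ has a bounded solution whenever it has a bounded subsolution.

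Each of these notions is defined through $\om$, and we ask which of them really depend on it. For $m=n$ none does. For $m=1$ the Dirichlet integrals of two metrics are comparable, and so are their Green functions \cite{LSW63}. For the real $k$-Hessian, Labutin \cite{La02} estimated solutions by Wolff potentials, and Phuc and Verbitsky \cite{PV08} identified the capacity with a Bessel capacity. Thus neither boundedness nor polarity depends on the Euclidean structure there.

These arguments are not available in the complex case when $1<m<n$. The function $\log|z_1|$ is unbounded and solves the homogeneous equation, which rules out the upper Wolff estimate. Moreover, neither of the cones $\Gamma_m(\om)$, $\Gamma_m(\om')$ contains the other unless the metrics are proportional. The comparisons in \cite[Section~5]{KN25} and \cite[Proposition~3.3]{PSWZ25} change the form $\chi$ in $(\chi+dd^cu)^m\wed\om^{n-m}$, but keep $\om$ and the cone fixed. To our knowledge it has not been known even whether $m$-polar sets are preserved by linear maps.

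Our first main result (Theorem~\ref{thm:main}) is that for \emph{any} two Hermitian metrics and any compact $L\subset\Om$,
$$C^{-1}\Ca_\om(E,\Om)\le\Ca_{\om'}(E,\Om)\le C\Ca_\om(E,\Om),\qquad E\subset L.$$
So $m$-polar sets, quasi-continuity and convergence in capacity belong to the complex structure alone (Corollary~\ref{cor:polar}). Every description of $m$-polar sets found for the Euclidean metric, such as the probabilistic one of \cite{KLL26}, therefore describes them for all metrics.

For K\"ahler metrics there is an exact statement (Theorem~\ref{thm:mono}): on a ball,
$$\om\le\om'\quad\Longrightarrow\quad\Ca_\om\le\Ca_{\om'}.$$
Letting the metric degenerate we obtain a Fubini-type inequality (Theorem~\ref{thm:slice}). It implies that an $m$-polar set cuts almost every plane of a parallel family of complex $m$-planes in a \emph{pluripolar} set. This cannot be seen by restricting functions, since the restriction of an $m$-sh function to a hyperplane is in general only $(m-1)$-sh. Slices of the Monge-Amp\`ere capacity were estimated in \cite{ACKPZ09}.

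The second main result (Theorem~\ref{thm:bounded}) marks the limit of the invariance. If $1<m<n$ and $\om,\om'$ are not proportional at a point, then there is a continuous $m$-$\om'$-sh function $v$ such that
$$H_\om(u)\ge H_{\om'}(v)$$
has no bounded $m$-$\om$-sh solution near that point. Hence the hypothesis of the subsolution theorem of \cite{KN23} determines the conformal class of the metric, in contrast with all the cases recalled above.

The positive results rest on one observation. If $\al\wed\al=0$, then $(\om+s\al)^{n-m}$ is affine in $s$. For closed forms this makes a negative power of the energy of a fixed measure concave in $s$, and a positive concave function cannot vary much in the middle of its interval of definition. For electrical networks, monotonicity and concavity of this kind go back to Rayleigh and to Shannon and Hagelbarger \cite{SH56}. In the presence of torsion we replace concavity by a Riccati inequality, using a pointwise estimate from \cite{KN23}. The counterexample is built on a many-sheeted algebraic variety. It was suggested by Lyons' discovery \cite{Ly87} that the Liouville property is unstable under quasi-isometries.

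\section{Hessian measures and integration by parts}

\subsection{Notation and known results}

We fix $m<n$ and write $dd^c=i\partial\bar\partial$, $\be=dd^c|z|^2$. All metrics are smooth. A real $(1,1)$-form $\xi$ is in $\Gamma_m(\om)$ if $\xi^k\wed\om^{n-k}>0$ for $1\le k\le m$. By G\aa rding's inequality, a product of $m$ such forms with $\om^{n-m}$ is positive, and a product of $m-1$ of them with $\om^{n-m}$ is a positive $(n-1,n-1)$-form. The outer capacity $\Ca^*_\om$ is the infimum of \eqref{eq:cap} over open supersets. A set is $m$-polar for $\om$ if it lies locally in the $-\infty$ locus of an $m$-$\om$-sh function.

Unless stated otherwise, $\Om$ is a bounded strictly pseudoconvex domain, $\psi$ is a smooth strictly psh defining function for it, and the metrics are defined near $\ov\Om$. We call $u\in C^\infty(\ov\Om)$ \emph{admissible} if $dd^cu\in\Gamma_m(\om)$ on $\ov\Om$. We use the following facts, which are also valid for $m=n$.

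\begin{itemize}
\item[(P1)] For bounded $m$-$\om$-sh functions $H_\om(u)$ is a positive Radon measure and $H_\om(u+v)\ge H_\om(u)+H_\om(v)$. The operator is weakly continuous along uniformly bounded monotone sequences. Such functions can be glued by taking maxima \cite[Theorem~3.3, Lemmas~2.8, 5.1, 5.4]{KN23}.
\item[(P2)] A bounded $m$-$\om$-sh function defined near $\ov\Om$ is, on $\ov\Om$, a decreasing limit of smooth ones \cite[Proposition~2.9]{KN23}.
\item[(P3)] If $u,v$ are bounded and $m$-$\om$-sh, $H_\om(u)\le H_\om(v)$ and $\liminf(u-v)\ge0$ at $\partial\Om$, then $u\ge v$ \cite[Corollary~6.2]{KN23}.
\item[(P4)] For compact $K\subset\Om$ let $u_K^*$ be the regularized supremum of the $m$-$\om$-sh functions which are $\le0$ in $\Om$ and $\le-1$ on $K$. Then $u_K^*=-1$ a.e.\ on $K$, the measure $H_\om(u_K^*)$ is carried by $K$, and $u^*_{K_j}\uparrow u_K^*$ a.e.\ if $K_j\downarrow K$ \cite[Lemma~7.3]{KN23}.
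\item[(P5)] A set $E\subset\Om$ lies in the $-\infty$ locus of a negative $m$-$\om$-sh function in $\Om$ if and only if $\Ca^*_\om(E,\Om)=0$ \cite[Proposition~7.7]{KN23}.
\item[(P6)] For every smooth positive volume form $\mu$ on $\ov\Om$ there is a unique admissible $u$ with $H_\om(u)=\mu$ and $u|_{\partial\Om}=0$ \cite[Theorem~1.1]{CP22}.
\end{itemize}

\subsection{Integration by parts with small torsion}

The next lemma is the pointwise content of \cite[Lemma~2.4]{KN23}. Top degree forms are divided by $\om^n$.

\begin{lem}\label{lem:point}
Let $\xi\in\Gamma_m(\om)$, let $b$ be a smooth real function and $\Psi$ a form of degree $2(n-m)+1$. Then
$$|d^cb\wed\xi^{m-1}\wed\Psi|^2\le C(n)\,|\Psi|_\om^2\,(db\wed d^cb\wed\xi^{m-1}\wed\om^{n-m})\,(\xi^{m-1}\wed\om^{n-m+1}).$$
\end{lem}

\begin{proof}
Diagonalize $\xi$ with respect to $\om$ and let $\la_i$ be the eigenvalues. The coefficients of $d^cb\wed\xi^{m-1}$ are constant multiples of $b_\ell\prod_{i\in I}\la_i$ and their conjugates, where $|I|=m-1$ and $\ell\notin I$. The last two factors in the statement are constant multiples of $\sum_\ell|b_\ell|^2S_{m-1;\ell}$ and $S_{m-1}$. Here $S_{m-1}$ is the elementary symmetric polynomial in $\la$, and $S_{m-1;\ell}$ is the same with $\la_\ell$ omitted. It remains to use $\prod_{i\in I}\la_i^2\le CS_{m-1;\ell}S_{m-1}$, which is \cite[Lemma~2.2(b)]{KN23}.
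\end{proof}

We shall work under one of two assumptions.
\begin{itemize}
\item[(K)] $d\om=0$.
\item[(H)] $\Om$ is the unit ball $B$, and $\Lambda^{-1}\be\le\om\le\Lambda\be$, $|d\om|\le\veps$ on $\ov B$. Here $\veps=\veps(n,\Lambda)>0$ is a small constant, which will be decreased finitely many times.
\end{itemize}
Fix an admissible $v$ and put $X=(dd^cv)^{m-1}$. For a smooth real $(n-m,n-m)$-form $\Xi$ and $a,b\in C^\infty(\ov\Om)$ vanishing on $\partial\Om$ set
$$[a,b]_\Xi=-\int_\Om a\,dd^cb\wed X\wed\Xi,\qquad Q(a)=\int_\Om da\wed d^ca\wed X\wed\om^{n-m}\ge0.$$
We omit the subscript when $\Xi=\om^{n-m}$. Since $X$ is closed, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
[a,b]_\Xi=\int_\Om da\wed d^cb\wed X\wed\Xi-\int_\Om a\,d^cb\wed X\wed d\Xi .
\end{equation}
The first integral is symmetric in $a,b$. So $[\cdot,\cdot]_\Xi$ is symmetric if $d\Xi=0$, and $[a,a]=Q(a)$ under (K).

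\begin{lem}\label{lem:ibp}
Under {\rm(H)} there is $C=C(n,\Lambda)$, independent of $v$, such that
$$|[a,b]_\Xi-[b,a]_\Xi|\le C\|d\Xi\|_\infty\sqrt{Q(a)Q(b)},\qquad|[a,a]-Q(a)|\le C\veps\,Q(a).$$
\end{lem}

\begin{proof}
Let $N(a)=\int a^2X\wed\om^{n-m+1}$. By Lemma~\ref{lem:point} the last integral in \eqref{eq:stokes} is at most $C\|d\Xi\|_\infty\sqrt{N(a)Q(b)}$ in modulus. So it is enough to show that $N(a)\le CQ(a)$. The form $T=X\wed\om^{n-m}$ is positive, hence
$$\frac{N(a)}\Lambda\le\int a^2dd^c|z|^2\wed T=-2\int a\,da\wed d^c|z|^2\wed T+\int a^2d^c|z|^2\wed X\wed d(\om^{n-m}).$$
We have $d|z|^2\wed d^c|z|^2\le C\om$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:point} the right hand side is at most $C\sqrt{N(a)Q(a)}+C\veps N(a)$. The last term is absorbed for small $\veps$.
\end{proof}

\section{Energy of a measure as a function of the metric}

In Sections 3 and 4 the letter $\mu$ denotes a smooth positive volume form on $\ov\Om$. If $u$ is the solution given by (P6), we put
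$$I_\mu(\om)=\int_\Om(-u)\,d\mu,\qquad J_\mu(\om)=I_\mu(\om)^{-m}.$$
Our aim is to compare these numbers for two metrics, uniformly in $\mu$.

\subsection{Variation formulae}

Let $\om_s=\om+s\al$ be a segment of metrics and $J(s)=J_\mu(\om_s)$. The linearized Dirichlet problem is elliptic and has no zero order term, so it is uniquely solvable. By the implicit function theorem the solution $u_s$ depends smoothly on $s$. Normalize it by $v=u_s/I_\mu(\om_s)$ and let $w=\partial_sv$. Both functions vanish on $\partial\Om$, and
\begin{equation}\label{eq:norm}
H_{\om_s}(v)=J\mu,\qquad\int(-v)\,d\mu=1,\qquad\int w\,d\mu=0.
\end{equation}
We form the brackets with this $v$ and with $\om_s$. Then $[v,v]=J$ and $[w,v]=0$. Put
$$\Xi=\partial_s(\om_s^{n-m}),\qquad A(s)=[v,v]_\Xi=\int(-v)(dd^cv)^m\wed\Xi .$$

\begin{lem}\label{lem:var}
We have $J'=A+m([v,w]-[w,v])$. If moreover $\al\wed\al=0$, then
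$$A'=-m(m+1)[w,w]+m([v,w]_\Xi-[w,v]_\Xi).$$
\end{lem}

\begin{proof}
Differentiating the equation in \eqref{eq:norm} we get
$$m\,dd^cw\wed X\wed\om_s^{n-m}+dd^cv\wed X\wed\Xi=J'\mu.$$
Integration against $-v$ gives $J'=m[v,w]+A$, which is the first formula because $[w,v]=0$. Integration against $-w$ gives $[w,v]_\Xi=-m[w,w]$. If $\al\wed\al=0$, then $\Xi$ does not depend on $s$, so $A'=[w,v]_\Xi+m[v,w]_\Xi$. The second formula follows.
\end{proof}

\subsection{K\"ahler metrics}

\begin{prop}\label{prop:concave}
If $\om$ and $\al$ are closed, then $J'=A$. If also $\al\wed\al=0$, then $J$ is concave on the interval where $\om_s>0$ on $\ov\Om$.
\end{prop}

\begin{proof}
Both brackets are symmetric, so Lemma~\ref{lem:var} gives $J'=A$ and, in the second case, $J''=-m(m+1)Q(w)$.
\end{proof}

\begin{thm}\label{thm:Jmono}
Let $\om$ be K\"ahler and let $\phi$ be a smooth psh function near $\ov\Om$. Then $J_\mu(\om)\le J_\mu(\om+dd^c\phi)$ for every $\mu$.
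\end{thm}

\begin{proof}
Let $\Om_1\supset\ov\Om$ be a pseudoconvex domain on which $\om$ and $\phi$ are defined. With $v$ as in \eqref{eq:norm} for $s=0$, consider
$$S(\al)=(n-m)\int_\Om(-v)(dd^cv)^m\wed\om^{n-m-1}\wed\al.$$
For smooth closed $\al$ this is the derivative of $J_\mu(\om+s\al)$ at $s=0$. As $v|_{\partial\Om}=0$, the functional $S$ is the pairing with a continuous form of compact support in $\Om_1$. Therefore it is continuous under weak convergence of positive currents.

Take $f\not\equiv0$ holomorphic in $\Om_1$, $t>0$ and $\al=dd^c\log(|f|^2+t)$. Then $\al\ge0$ and $\al\wed\al=0$. By Proposition~\ref{prop:concave} the function $J$ is concave on $[0,\infty)$. It is also positive, so $S(\al)=J'(0)\ge0$. Letting $t\to0$ we get $S(dd^c\log|f|)\ge0$.

Every psh function in $\Om_1$ is an $L^1_{\rm loc}$ limit of functions $k^{-1}\log|f|$ \cite[Theorem~4.2.13]{Ho94}. Thus $S(dd^c\phi)\ge0$. The same applies with $\om+s\,dd^c\phi$ in place of $\om$, so $J_\mu(\om+s\,dd^c\phi)$ is nondecreasing for $s\ge0$.
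\end{proof}

\subsection{Hermitian metrics}

\begin{prop}\label{prop:riccati}
Suppose that $\al\wed\al=0$ and that $\om_s$ satisfies {\rm(H)} for $|s|\le2$. Then $|\log J(1)-\log J(0)|\le7$ for every $\mu$.
\end{prop}

\begin{proof}
Here $\Xi=\om_1^{n-m}-\om_0^{n-m}$, so $\|d\Xi\|_\infty\le C\veps$. Let $D=Q(w)$. For small $\veps$, Lemma~\ref{lem:ibp} gives $Q(v)\le2J$ and $[w,w]\ge D/2$. Together with Lemma~\ref{lem:var} it then yields
$$|J'-A|\le\tfrac12\sqrt{JD},\qquad A'\le-D+\tfrac12\sqrt{JD}.$$
Put $p=A/J$ and $q=\sqrt{D/J}$. Then $|(\log J)'-p|\le q/2$ and
\begin{equation}\label{eq:ric}
p'=\frac{A'}J-p\,(\log J)'\le-q^2+\frac q2-p^2+\frac{|p|q}2\le-\frac{p^2+q^2}2+\frac14.
\end{equation}
In particular $p'<0$ and $(1/p)'\ge1/4$ wherever $|p|\ge1$.

Let $|s_0|\le1$. If $p(s_0)<-4$, then $p<-4$ on $[s_0,s_0+1]$ while $1/p(s_0+1)>0$, which is absurd. The case $p(s_0)>4$ is excluded in the same way on $[s_0-1,s_0]$. Thus $|p|\le4$ on $[-1,1]$. Integrating \eqref{eq:ric} we get $\int_0^1q^2ds\le17$. Hence $|\log J(1)-\log J(0)|\le4+\sqrt{17}/2<7$.
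\end{proof}

\begin{thm}\label{thm:Jherm}
For every $\Lambda\ge1$ there are $\veps_1,C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $\om,\om'$ lie between $\Lambda^{-1}\be$ and $\Lambda\be$ on $\ov B$, and let the first derivatives of their coefficients be bounded by $\veps_1$. Then $J_\mu(\om')\le CJ_\mu(\om)$ for every $\mu$.
\end{thm}

\begin{proof}
Fix a basis $\al_k=i\eta_k\wed\bar\eta_k$, $1\le k\le n^2$, of the constant real $(1,1)$-forms, where the $\eta_k$ are $(1,0)$-forms. Write $\om'-\om=\sum\phi_k\al_k$. Then $|\phi_k|\le C\Lambda$ and $|d\phi_k|\le C\veps_1$.

We pass from $\om$ to $\om'$ in $Nn^2$ steps, adding the forms $\phi_k\al_k/N$ in cyclic order. Each step is a segment $\om_s$, $0\le s\le1$, whose direction has square zero. For $|s|\le2$ we have $\om_s=\om+\sum t_k\phi_k\al_k$, with all $t_k$ within $3/N$ of one number $t\in[0,1]$. Choose $N=N(n,\Lambda)$ large and then $\veps_1$ small. All these forms then satisfy (H) with $2\Lambda$ in place of $\Lambda$, and Proposition~\ref{prop:riccati} gives the result with $C=e^{7Nn^2}$.
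\end{proof}

\section{Comparison of capacities}

We now recover the capacity from the numbers $J_\mu$. Put $C_0=1$ under (K) and $C_0=2^{(m+1)(m+2)}$ under (H). For admissible $u$ vanishing on $\partial\Om$ let $E(u)=\int(-u)H_\om(u)$. In the Euclidean case the first lemma is the energy inequality of Cegrell and Persson \cite{CP97}, see also \cite{Lu15}.

\begin{lem}\label{lem:holder}
Assume {\rm(K)} or {\rm(H)}. If $u,h$ are admissible and vanish on $\partial\Om$, then
$$\Big(\int_\Om(-h)H_\om(u)\Big)^{m+1}\le C_0\,E(h)\,E(u)^m.$$
\end{lem}

\begin{proof}
By homogeneity we may assume $E(u)=E(h)=1$. Let $g=h-u$ and $v=u+tg$ for $0\le t\le1$, and form the brackets with this $v$. Put $F(t)=E(v)=[v,v]$ and $G(t)=[g,v]$. Then
$$F'=(m+1)G+m([v,g]-[g,v]),\qquad G'=m[g,g].$$
Under (K) the function $F$ is convex and $F(0)=F(1)$. So $G(0)\le0$, which is the claim.

Under (H), Lemma~\ref{lem:ibp} gives $G'\ge0$ and $|F'-(m+1)G|\le C\veps\sqrt{FG'}$. Let $M=\max F$. Since $|g|\le-u-h$ and $H_\om(v)\le H_\om(u+h)$, we have
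$$|G|\le E(u+h)=2^{m+1}F(1/2)\le2^{m+1}M.$$
Hence $\int_0^1\sqrt{FG'}\,dt\le CM$. So $F$ differs by at most $C\veps M$ from the convex function $1+(m+1)\int_0^tG$. It follows that $M\le1+2C\veps M$, and $M\le2$ for small $\veps$. Finally, $\int(-h)H_\om(u)\le E(u+h)\le2^{m+2}$.
\end{proof}

For a compact set $K\subset\Om$ write $e_\om(K)=\int_\Om H_\om(u_K^*)$. By (P4), $e_\om(K)\le\Ca_\om(K,\Om)$.

\begin{lem}\label{lem:upper}
Assume {\rm(K)} or {\rm(H)}. Then $\mu(K)^{m+1}J_\mu(\om)\le C_0\,e_\om(K)$ for every $\mu$.
\end{lem}

\begin{proof}
Let $h=u_K^*$. We have $h\ge\max\{-1,a\psi\}$ for large $a$, so $h$ extends across $\partial\Om$ by $a\psi$. Apply (P2) on a slightly larger domain to get smooth $h_j\downarrow h$. By Dini's theorem $\de_j=\max_{\partial\Om}h_j\to0$.

Let $g_j$ be the admissible solution of $H_\om(g_j)=H_\om(h_j)+\be^n/j$ which vanishes on $\partial\Om$. By (P3),
$$h_j-\de_j+Cj^{-1/m}\psi\le g_j\le h_j.$$
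Thus $-g_j\le\min\{1,-a\psi\}+o(1)$ in $\Om$. The function $\min\{1,-a\psi\}$, extended by zero outside $\Om$, is continuous and has compact support in the larger domain. By (P1) we get $\limsup E(g_j)\le e_\om(K)$.

On the other hand, $\liminf\int(-g_j)\,d\mu\ge\int(-h)\,d\mu\ge\mu(K)$. It remains to apply Lemma~\ref{lem:holder} to $g_j$ and to the solution $u$ of $H_\om(u)=\mu$, for which $E(u)=I_\mu(\om)$.
\end{proof}

The next lemma holds for every metric, and also for $m=n$.

\begin{lem}\label{lem:test}
Let $U\Subset\Om$ be open and $c<\Ca_\om(U,\Om)$. There are an admissible $\rho$ with $-1\le\rho\le0$ and $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ such that $\int\chi H_\om(\rho)>c$.
\end{lem}

\begin{proof}
Choose a competitor $\rho_0$ in \eqref{eq:cap} and a cut-off function $\chi$ with $\int\chi H_\om(\rho_0)>c$. After an affine change of $\rho_0$ we may assume $-1+2t\le\rho_0\le-2t$ for a small $t>0$. For large $a$ the function $\max\{\rho_0,a\psi-t\}$ equals $\rho_0$ on $U$, and equals $a\psi-t$ near $\partial\Om$. So it extends across $\partial\Om$. Its smooth approximants $\rho_j$ from (P2) satisfy $-1+2t\le\rho_j\le0$ on $\ov\Om$ and $\int\chi H_\om(\rho_j)>c$ for large $j$. Adding a small multiple of $\psi$ makes them admissible.
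\end{proof}

\begin{prop}\label{prop:transfer}
Let $\om$ satisfy {\rm(K)} or {\rm(H)}, and let $\om'$ be a metric such that $J_\mu(\om')\le C_1J_\mu(\om)$ for all $\mu$. Then
$$\Ca^*_{\om'}(K,\Om)\le C_0C_1\,e_\om(K)$$
for every compact $K\subset\Om$. Consequently, $\Ca_{\om'}(E,\Om)\le C_0C_1\Ca_\om(E,\Om)$ for every Borel set $E\subset\Om$.
\end{prop}

\begin{proof}
Let $U\Subset\Om$ be open and take $\rho,\chi$ from Lemma~\ref{lem:test} for $\om'$. For $t>0$ put
$$\mu_t=\frac{\chi+t}{1+t}\,H_{\om'}(\rho).$$
By (P3) the solution for $\mu_t$ and $\om'$ is at least $\rho\ge-1$. Hence $I_{\mu_t}(\om')\le\mu_t(\Om)$. Using the assumption and Lemma~\ref{lem:upper},
$$\frac{\mu_t(\ov U)^{m+1}}{\mu_t(\Om)^m}\le\mu_t(\ov U)^{m+1}J_{\mu_t}(\om')\le C_0C_1\,e_\om(\ov U).$$
The left hand side tends to $\int\chi H_{\om'}(\rho)$ as $t\to0$. So $\Ca_{\om'}(U,\Om)\le C_0C_1e_\om(\ov U)$.

Apply this to the $1/j$-neighborhoods $U_j$ of $K$. By (P4) and (P1) we have $e_\om(\ov{U_j})\to e_\om(K)$, which proves the first inequality. The second follows because the capacity of a Borel set is the supremum of the capacities of its compact subsets.
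\end{proof}

Together with Theorem~\ref{thm:Jmono} this proves the monotonicity principle.

\begin{thm}\label{thm:mono}
Let $\om$ be a K\"ahler metric and $\phi$ a smooth psh function near $\ov\Om$. Then for every Borel set $E\subset\Om$,
$$\Ca_\om(E,\Om)\le\Ca_{\om+dd^c\phi}(E,\Om).$$
In particular, on a ball $\Ca_\om\le\Ca_{\om'}$ for any K\"ahler metrics $\om\le\om'$ defined near its closure.
\end{thm}

For example, a K\"ahler metric with $\Lambda^{-1}\be\le\om\le\Lambda\be$ on a ball satisfies
$$\Lambda^{m-n}\Ca_\be\le\Ca_\om\le\Lambda^{n-m}\Ca_\be,$$
however large its derivatives are. We turn to the general case.

\begin{thm}\label{thm:main}
Let $\om,\om'$ be Hermitian metrics on a bounded open set $\Om\subset\bC^n$ and let $L\subset\Om$ be compact. There is a constant $C$ such that
$$C^{-1}\Ca_\om(E,\Om)\le\Ca_{\om'}(E,\Om)\le C\Ca_\om(E,\Om)$$
for all Borel sets $E\subset L$. The same holds for the outer capacities of arbitrary subsets of $L$. The constant depends on the metrics only through their positive lower bounds and $C^1$ norms on a fixed neighborhood of $L$.
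\end{thm}

\begin{proof}
Cover $L$ by finitely many balls $B(x_j,r/2)$ such that $B_j=B(x_j,r)\Subset\Om$, and put $E_j=E\cap B(x_j,r/2)$. Dilate $B_j$ to the unit ball and divide both metrics by $r^2$. This multiplies both capacities by the same factor, and it multiplies the first derivatives of the coefficients by $r$. For small $r$, Theorem~\ref{thm:Jherm} and Proposition~\ref{prop:transfer} apply. With monotonicity in the domain and subadditivity they give
$$\Ca_{\om'}(E,\Om)\le\sum_j\Ca_{\om'}(E_j,B_j)\le C\sum_j\Ca_\om(E_j,B_j).$$

Let $\rho$ be a competitor for $\om$ in $B_j$ and put $g=3r^{-2}(|z-x_j|^2-r^2)$. The function $\max\{\rho-1,g\}$ equals $\rho-1$ on $B(x_j,r/2)$ and extends by $g$ to an $m$-$\om$-sh function in $\Om$. Its oscillation is bounded in terms of $r$ and the diameter of $\Om$. Hence $\Ca_\om(E_j,B_j)\le C\Ca_\om(E,\Om)$.

The other inequality follows by symmetry. For the outer capacities, apply the result to open subsets of a compact neighborhood of $L$.
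\end{proof}

\begin{remark}
Proposition~\ref{prop:transfer} with $\om'=\om$ shows that on small balls
$$\int H_\om(u_K^*)\le\Ca_\om(K)\le\Ca_\om^*(K)\le C_0\int H_\om(u_K^*).$$
This removes the lower order terms from the upper bound in \cite[Lemma~7.5]{KN23}.
\end{remark}

\begin{remark}
On a compact Hermitian manifold the global $m$-capacity is comparable with a finite sum of local ones \cite[Lemma~5.1]{KN25}. So Theorem~\ref{thm:main} holds for the global capacities as well.
\end{remark}

\section{Polar sets and their slices}

Theorem~\ref{thm:main} and (P5), applied in coordinate balls, give the following.

\begin{cor}\label{cor:polar}
On a complex manifold, the $m$-polar sets, the locally quasi-continuous functions and local convergence in $m$-capacity are the same for all Hermitian metrics. In particular, they are preserved by biholomorphic maps.
\end{cor}

Next, let $m\le k<n$ and write points of $\bC^n$ as $(z,w)\in\bC^k\times\bC^{n-k}$, so that $\be=\be_z+\be_w$. We denote by $E_w=\{z:(z,w)\in E\}$ the slices of a set $E$, and by $B^k,B^n$ the unit balls. On $B^k$ the $m$-capacity is taken with respect to $\be_z$. For $k=m$ it is the Bedford-Taylor capacity.

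\begin{thm}\label{thm:slice}
For every open set $U\Subset B^n$,
$$\binom{n-m}{n-k}\int_{\bC^{n-k}}\Ca_{\be_z}(U_w,B^k)\,\be_w^{n-k}\le\Ca_\be(U,B^n).$$
\end{thm}

\begin{proof}
Consider the metrics $\be_z+\sum a_j\,i\,dw_j\wed d\bar w_j$. By Proposition~\ref{prop:concave}, $J_\mu$ is positive and concave in each $a_j\in(0,\infty)$, so $J_\mu/a_j$ is nonincreasing in $a_j$. For $\om_a=\be_z+a\be_w$ with $a\ge1$ we get $J_\mu(\om_a)\le a^{n-k}J_\mu(\be)$. By Proposition~\ref{prop:transfer},
\begin{equation}\label{eq:deg}
\Ca_{\om_a}(U,B^n)\le a^{n-k}\Ca_\be(U,B^n).
\end{equation}

The function $w\mapsto\Ca_{\be_z}(U_w,B^k)$ is lower semicontinuous by Lemma~\ref{lem:test}. Let $c$ be smaller than its integral. By that lemma and Vitali's covering theorem we find finitely many disjoint closed balls $W_i\subset\bC^{n-k}$, admissible functions $-1\le\rho_i\le0$ on $\ov{B^k}$ and cut-off functions $\chi_i$ such that
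$$\supp\chi_i\times W_i\subset U,\qquad\sum_i\int_{W_i}\be_w^{n-k}\int\chi_iH_{\be_z}(\rho_i)>c.$$
Take a smooth partition of unity $\{\vartheta_i\}$ on $\bC^{n-k}$ with $\vartheta_i=1$ near $W_i$, and set $\rho(z,w)=\sum\vartheta_i(w)\rho_i(z)$. This function is admissible in $z$, and $-1\le\rho\le0$.

In an $\om_a$-orthonormal frame the complex Hessian of $\rho$ tends uniformly to the block matrix ${\rm diag}(\rho_{z\bar z},0)$ as $a\to\infty$. The limit lies in the open cone $\Gamma_m$. So $\rho$ is $m$-$\om_a$-sh in $B^n$ for large $a$. On $\supp\chi_i\times W_i$ we have
$$H_{\om_a}(\rho)=\binom{n-m}{n-k}a^{n-k}H_{\be_z}(\rho_i)\wed\be_w^{n-k}.$$
Now \eqref{eq:deg} gives $\binom{n-m}{n-k}c\le\Ca_\be(U,B^n)$.
\end{proof}

\begin{cor}
Let $F:M\to Y$ be a holomorphic submersion with fibres of dimension $k\ge m$ and let $E\subset M$ be $m$-polar. Then $E\cap F^{-1}(y)$ is $m$-polar in $F^{-1}(y)$ for almost every $y$. If $k=m$, it is pluripolar in the fibre.
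\end{cor}

\begin{proof}
The statement is local. By Corollary~\ref{cor:polar} and (P5) we may assume that $F(z,w)=w$, $E\Subset B^n$ and $\Ca_\be^*(E,B^n)=0$. Apply Theorem~\ref{thm:slice} to open sets $U\supset E$ of arbitrarily small capacity. It gives $\Ca^*_{\be_z}(E_w,B^k)=0$ for almost every $w$, and we conclude by (P5).
\end{proof}

\section{Bounded subsolutions}

In this section $1<m<n$. Our goal is the following result.

\begin{thm}\label{thm:bounded}
Let $\om,\om'$ be Hermitian metrics on a bounded open set $\Om\subset\bC^n$ which are not proportional at $x_0\in\Om$. There is a bounded continuous $m$-$\om'$-sh function $v$ in $\Om$ such that no bounded $m$-$\om$-sh function $u$ satisfies $H_\om(u)\ge H_{\om'}(v)$ in a neighborhood of $x_0$.
\end{thm}

Conformal metrics have the same $m$-sh functions, and their Hessian measures differ by a smooth positive factor. So two metrics admit local bounded subsolutions for the same measures if and only if they are conformal.

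We choose linear coordinates $x=(z,w)\in\bC^d\times\bC^{m-1}$, where $d=n-m+1\ge2$. With $\be_j=i\,dx_j\wed d\bar x_j$ we arrange that $x_0=0$ and
$$\om(0)=\be,\qquad\om'(0)=\sum_{j=1}^na_j^{-1}\be_j,\qquad a_1>a_2.$$
Below, $c$ and $C$ are positive constants depending only on $n$ and the $a_j$.

The idea is that in a thin tube around a $d$-dimensional variety the equation reduces to the Laplace equation on the variety. We construct a variety carrying a function $\sigma$ with small gradient, which is almost harmonic for $\om$ and has Laplacian of order one for $\om'$. A measure spread over a thin strip $\{|\sigma|\le\ga\}$ then has a much larger potential for $\om$ than for $\om'$.

\subsection{Three lemmas}

Let $\bD$ be the unit disc.

\begin{lem}\label{lem:clock}
For every $\veps>0$ there are a nonconstant polynomial $h$ with $h(0)=0$ and smooth real functions $\tau,\varphi$ on $\bC$ such that
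\begin{itemize}
\item[(a)] $dd^c\tau=dd^c|h|^2$, $\tau(0)=0$, $\tau=1$ on $\partial\bD$ and $\tau\ge-\veps$ in $\bD$;
\item[(b)] $\varphi$ is subharmonic, $0\le\varphi\le\veps$ on $\{|h|\le1\}$, and $i\partial\tau\wed\bar\partial\tau\le dd^c\varphi$ in $\bD$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n_k=2^k$ and $r=|\zeta|$. For large $N$ set
$$h=\frac1{\sqrt N}\sum_{k=1}^N\zeta^{n_k},\qquad\tau=|h|^2-\frac2N\,{\rm Re}\sum_{1\le j<k\le N}\zeta^{n_k-n_j}.$$
Then
$$N\tau=\sum_kr^{2n_k}+2\,{\rm Re}\sum_{j<k}\zeta^{n_k-n_j}(r^{2n_j}-1).$$
For $r\le1$ we use $n_k-n_j\ge n_k/2$, $1-r^{2n_j}\le2n_j(1-r)$ and $\sum_{j<k}n_j\le n_k$. The double sum is bounded by $2\sum_kn_k(1-r)r^{n_k/2}\le C$, which proves (a). In the same way,
$$N|\nabla\tau|\le C\sum_{k=1}^N\big(n_k+n_k^2(1-r)\big)r^{n_k/2-1}\le C\varrho,\qquad\varrho=\min\Big\{2^N,\frac1{1-r}\Big\}.$$

Let $\varphi_0=\sum_{k=0}^N\log(1+r^{2n_k})$. For $r<1$ pick $0\le k\le N$ with $\varrho/2<n_k\le\varrho$. Then $r\ge1-1/n_k$, and so
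$$(\varphi_0)_{\zeta\bar\zeta}\ge\tfrac14n_k^2r^{2n_k-2}\ge c\varrho^2.$$
Thus $\varphi=CN^{-2}\varphi_0$ satisfies the differential inequality in (b).

If $|h|\le1$ and $r\ge1$, then $r^{n_N}\le\sqrt N+(N-1)r^{n_N/2}$, whence $r^{n_N/2}\le2N$. Therefore $\varphi_0\le(N+1)\log2+8\log(2N)$ on $\{|h|\le1\}$, and $\varphi\le C/N$ there.
\end{proof}

For a complex subspace $\Pi$ we write $\tr_{\Pi,\om}\xi$ for the trace of $\xi|_\Pi$ with respect to $\om|_\Pi$.

\begin{lem}\label{lem:normal}
Let $\Theta\ge0$ be a $(1,1)$-form of rank $m-1$ with kernel $\Pi$, whose nonzero eigenvalues are at least $\la$. As $\la\to\infty$, uniformly for $\xi$ in a bounded set of real $(1,1)$-forms, we have $\Theta+\xi\in\Gamma_{m-1}(\om)$ and
$$(\Theta+\xi)^m\wed\om^{n-m}=\frac md\big(\tr_{\Pi,\om}\xi+o(1)\big)\,\Theta^{m-1}\wed\om^d.$$
\end{lem}

\begin{proof}
Diagonalize $\Theta$ and expand the powers. For $j<k\le m-1$, a term containing $\Theta^j$ is $O(1/\la)$ times $\Theta^k\wed\om^{n-k}$. Also $\Theta^m=0$ and $\xi\wed\Theta^{m-1}\wed\om^{d-1}=d^{-1}(\tr_{\Pi,\om}\xi)\,\Theta^{m-1}\wed\om^d$.
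\end{proof}

\begin{lem}\label{lem:touch}
Let $u$ be bounded and $m$-$\om$-sh near $x$, with $H_\om(u)\ge\mu$ for a continuous positive volume form $\mu$. If $W$ is smooth and $(dd^cW)^m\wed\om^{n-m}<\mu$ at $x$, then $u-W$ has no local maximum at $x$.
\end{lem}

\begin{proof}
Let $s_0$ be the infimum of those $s\ge0$ for which $dd^cW+s\be\in\Gamma_m(\om)$ at $x$. Either $s_0=0$, or $(dd^cW+s_0\be)^m\wed\om^{n-m}=0$ at $x$. So for $s$ slightly larger than $s_0$, the function $W_s=W+s|\cdot-x|^2$ is $m$-$\om$-sh and satisfies $H_\om(W_s)<\mu$ near $x$. By (P3) on small balls centered at $x$, the function $u-W_s$ cannot have a strict local maximum at $x$.
\end{proof}

\subsection{The construction in the unit ball}

\begin{prop}\label{prop:model}
Let $\ga>0$ be small. Suppose that the coefficients of $\om,\om'$ differ by at most $\ga$ on $\ov B$ from their values at $0$. Then there is a continuous $m$-$\om'$-sh function $v$ in $B$, with $|v|\le C$, such that
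$$\osc_Bu\ge c\,\ga^{-1/m}$$
for every bounded $m$-$\om$-sh function $u$ in $B$ satisfying $H_\om(u)\ge H_{\om'}(v)$ in $\frac12B$.
\end{prop}

\begin{proof}
{\em Step 1: a branched cover.} Take $h,\tau,\varphi$ from Lemma~\ref{lem:clock} with $\veps=\ga^2/(100C_1)$, where the absolute constant $C_1\ge4$ is fixed in Step 2. Let $Y=\bC^d$, with points $y=(\zeta_1,\zeta_2,z_3,\dots,z_d)$. We regard
$$z=\pi(y)=(h(\zeta_1),h(\zeta_2),z_3,\dots,z_d)$$
as a function on $Y$. Put
$$\tau_j=\tau(\zeta_j),\qquad\sigma=\tau_1-\tau_2,\qquad\Phi=\varphi(\zeta_1)+\varphi(\zeta_2).$$
Then $dd^c\tau_j=\be_j$, where forms in $z$ are pulled back by $\pi$.

Choose $b\in\bC$ such that $\ell=\zeta_1+b\zeta_2$ is injective on some unramified fibre of $\pi$. The product $P(z,t)=\prod_{\pi(y)=z}(t-\ell(y))$, taken with multiplicities, is a polynomial. Its discriminant $D(z)$ in $t$ does not vanish identically. We scale $D$ so that $|D|\le1$ for $|z|\le1$. On $Y_0=\{y:D(z)\ne0\}$ the map $\pi$ is unramified and $\ell$ separates its sheets. Finally, let
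$$R=\{y\in\ov\bD^2\times\bC^{d-2}:\ |\sigma|\le\ga,\ |z|\le1/4,\ \tau_1+\tau_2\le1/2\}.$$
On $R$ we have $|\tau_j|<1/2$. So $R$ is a compact subset of $\bD^2\times\bC^{d-2}$, and $0$ is an interior point.

\medskip
{\em Step 2: two barriers on the cover.} Let $q$ be smooth and nondecreasing, with $|q|\le2$ and $q(t)=t$ on $[-1,1]$. Let $\chi\in C_c^\infty(-1,1)$, $0\le\chi\le1$, be equal to $1$ on $[-1/2,1/2]$. The function
$$V_0=q(\sigma/\ga)\chi(\tau_1)\chi(\tau_2)$$
on $\bD^2\times\bC^{d-2}$ extends smoothly by zero to $Y$. So does $g=q'(\sigma/\ga)\chi(\tau_1)\chi(\tau_2)$, which is nonnegative and equals $1$ on $R$. The chain rule and Lemma~\ref{lem:clock}(b) give, for an absolute constant $C_1\ge4$,
$$dd^cV_0\ge g\ga^{-1}(\be_1-\be_2)-C_1(\be_z+\ga^{-2}dd^c\Phi).$$
Define
\begin{align*}
V&=V_0+C_1\ga^{-2}\Phi+(C_1+1)|z|^2+\veps_2\log|D|,\\
U&=\ga^{-2}\sigma^2-4\ga^{-2}\Phi+16|z|^2+2(\tau_1+\tau_2)-\veps_1\log|D|,
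\end{align*}
with $\veps_1,\veps_2>0$ to be chosen. Since $dd^c\sigma^2\le2\sigma(\be_1-\be_2)+4dd^c\Phi$ on $R$, we have
\begin{align}
dd^cV&\ge g\ga^{-1}(\be_1-\be_2)+\be_z&&\text{on }Y_0,\label{eq:V}\\
dd^cU&\le2\sigma\ga^{-2}(\be_1-\be_2)+18\be_z&&\text{on }R\cap Y_0.\label{eq:U}
\end{align}

By the choice of $\veps$, $U\ge-1/4$ on $R$ and $U\ge3/4$ on $\partial R$. Without its last term, $U$ is nonpositive at $0$. So we can pick $y_0\in R\cap Y_0$ near $0$, and then $\veps_1$, such that $U(y_0)<1/4$. The set
$$R'=\{y\in R:U\le1/2\}$$
is a compact subset of $Y_0$ lying in the interior of $R$, and $U=1/2$ on $\partial R'$.

Let $M=C_1+5$. Then $V\le M$ where $|z|\le1$, and we pick $\veps_2$ so small that $V\ge-M$ on $R'$. The set
$$Y_1=\{y:|z|\le1,\ V\ge-M-3\}$$
is a compact subset of $Y_0$ containing $R'$ in its interior.

\medskip
{\em Step 3: tubes.} Choose $\kappa>0$ so small that $|\kappa\ell|\le1/8$ and $|d(\kappa\ell)|\le\ga$ on $Y_1$, where $\ell$ is viewed locally as a function of $z$. Put
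$$f=(w_1-\kappa\ell(y),w_2,\dots,w_{m-1}).$$
The last parameter is $\de>0$. It is small depending on all previous choices, and $o(1)$ refers to $\de\to0$. Consider
$$\cT=\{(y,w):y\in Y_1,\ |f|\le\de^{2/3}\},\qquad\cT'=\{(y,w):y\in R',\ |f|\le\de^{5/6}\}.$$
The roots of $P(z,\cdot)$ are uniformly separated for $z\in\pi(Y_1)$. So for small $\de$ the local biholomorphism $(y,w)\mapsto(z,w)$ is injective on $\cT$, and we regard both tubes as subsets of $\bC^n$. Then $\cT'\subset\frac12B$. Define
$$\theta=\frac{\log(1+|f|^2/\de^2)}{\log(1/\de)},\qquad G=\frac{\log(|P(z,w_1/\kappa)|^2+|w_2|^2+\dots+|w_{m-1}|^2)}{\log(1/\de)}.$$
The function $G$ is psh in $\bC^n$ and $G\le o(1)$ in $B$. On $\cT$, by the separation of the roots,
\begin{equation}\label{eq:G}
G=\frac{2\log|f|}{\log(1/\de)}+o(1).
\end{equation}

On $\cT$ we have $0\le\theta\le1$, and $dd^c\theta\ge0$ has the $d$-dimensional kernel $\Pi=\ker df$. Its nonzero eigenvalues are at least $c\,\de^{-2/3}/\log(1/\de)$, which tends to infinity. The plane $\Pi$ is $O(\ga)$-close to the $z$-plane, so for $j\le d$,
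$$\tr_{\Pi,\om}\be_j=1+O(\ga),\qquad\tr_{\Pi,\om'}\be_j=a_j+O(\ga).$$
Recall that $a_1>a_2$ and that $|\sigma|\le\ga$ on $R$. For small $\ga$, \eqref{eq:V} and \eqref{eq:U} therefore give
$$\tr_{\Pi,\om'}dd^cV\ge c(1+g/\ga)\quad\text{on }\cT\cap B,\qquad\tr_{\Pi,\om}dd^cU\le C\quad\text{on }\cT'.$$
The Hessians of $V$ and $U$ are bounded independently of $\de$, so Lemma~\ref{lem:normal} applies. Put $\nu=(dd^c\theta)^{m-1}\wed\be^d>0$ and $W=U+3\theta$. For small $\de$ the function $V+\theta$ is $m$-$\om'$-sh in the interior of $\cT\cap B$, and
\begin{equation}\label{eq:two}
H_{\om'}(V+\theta)\ge c\ga^{-1}\nu,\qquad(dd^cW)^m\wed\om^{n-m}\le C\nu\qquad\text{on }\cT'.
\end{equation}

\medskip
{\em Step 4: the function $v$.} Let $v_0=\max\{12(M+2)(G+3/2),-M-1\}$. This function is continuous and psh, and $|v_0|\le C$ in $B$. We claim that $V+\theta<v_0$ on $\partial\cT\cap B$. Where $|f|=\de^{2/3}$, \eqref{eq:G} gives $v_0=2M+4+o(1)$, while $V+\theta\le M+1$. Where $V=-M-3$, we have $V+\theta\le-M-2$. This proves the claim. Hence
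$$v=\begin{cases}\max\{V+\theta,v_0\}&\text{on }\cT\cap B,\\ v_0&\text{on }B\setminus\cT\end{cases}$$
is continuous and $m$-$\om'$-sh, with $|v|\le C$. On $\cT'$, \eqref{eq:G} gives $v_0=-M-1<V+\theta$. So $v=V+\theta$ near $\cT'$.

\medskip
{\em Step 5: the lower bound.} By \eqref{eq:two} there is $\la=c\ga^{-1/m}$ such that
$$(dd^c\la W)^m\wed\om^{n-m}<H_{\om'}(v)\quad\text{on }\cT'.$$
We have $W\ge1/2$ on $\partial\cT'$. Indeed, $U=1/2$ on $\partial R'$, while $3\theta\ge1$ and $U\ge-1/4$ where $|f|=\de^{5/6}$. On the other hand, $W<1/4$ at the point with $y=y_0$ and $f=0$.

Let $u$ be as in the statement. If $\osc_Bu<\la/4$, then the upper semicontinuous function $u-\la W$ attains its maximum over $\cT'$ at an interior point. This contradicts Lemma~\ref{lem:touch}.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:bounded}]
For small $r$, dilate $B(0,r)$ to $B$ and divide both metrics by $r^2$. Proposition~\ref{prop:model} applies with $\ga$ equal to a fixed multiple of $r$. It gives a continuous $m$-$\om'$-sh function $v_r$ in $B(0,r)$ with $|v_r|\le C$, such that
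\begin{equation}\label{eq:final}
H_\om(u)\ge H_{\om'}(v_r)\text{ in }B(0,r/2)\quad\Longrightarrow\quad\osc_{B(0,r)}u\ge c'r^{-1/m},
\end{equation}
where $c'>0$ does not depend on $r$.

Fix $a$ with $a\log(4/3)>C$. The function $\max\{v_r,a\log(4|x|/3r)\}$ equals $v_r$ in $B(0,r/2)$, and equals the logarithmic term near $\partial B(0,r)$. So it extends to a continuous $m$-$\om'$-sh function $\tilde v_r$ in $\Om$ with $|\tilde v_r|=O(\log(1/r))$. For $r_k=2^{-k}$ and large $k_0$ the series
$$v=\sum_{k\ge k_0}r_k^{1/(2m)}\,\tilde v_{r_k}$$
converges uniformly in $\Om$.

Suppose that $u$ is bounded and $m$-$\om$-sh, with $H_\om(u)\ge H_{\om'}(v)$ near $0$. By (P1), for all large $k$ the function $r_k^{-1/(2m)}u$ satisfies the hypothesis of \eqref{eq:final} with $r=r_k$. Hence $\osc u\ge c'r_k^{-1/(2m)}\to\infty$, a contradiction.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, the measure $H_{\om'}(v)$ is locally dominated by a multiple of $\Ca_\om$. More generally, Theorems~\ref{thm:main} and \ref{thm:bounded} show that for $1<m<n$ the existence of a bounded solution cannot be characterized by a local condition on the measure which sees the metric only through the capacity $\Ca_\om(\cdot,\Om)$ up to a constant factor.
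\end{remark}

\end{document}
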